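\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Critical points, Gram spectra and norms of products of real linear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove a trace inequality for the critical points of a product of linear functionals on a Euclidean sphere. It adds a spectral remainder term to the real linear polarization inequality of Mart\'inez and Ortega-Moreno: if $f_1,\dots,f_n$ have norm 1 and their Gram matrix has eigenvalues $\la_1,\dots,\la_n$, then
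$$\|f_1\cdots f_n\|\ge n^{-n/2}\exp\left(\frac1{12}\sum_{i=1}^n\frac{(\la_i-1)^2}{\la_i+1}\right).$$
The constant $1/12$ is within a factor $2.62$ of the best possible one. We deduce an exponential gain over $n^{-n/2}$ in dimension $d<n$, and a dimension-free stability theorem. Both are of optimal order.
\end{abstract}

\section*{-1. Introduction}

The paper is arranged in three parts. Section 0 recalls a probability measure on the critical points of a product of linear functionals. In 2026 this measure led to the replacement of Frenkel's lower bound [F] on the norm of such a product by the constant $n^{-n/2}$, attained by orthonormal systems. In Section~\ref{new} we write the measure as the joint spectral measure of explicit symmetric matrices, read off a monotonicity property, and differentiate it to obtain the trace inequality of Theorem~\ref{mean}. Section~\ref{prod} contains the main result, Theorem~\ref{polar}, which improves on $n^{-n/2}$ for every system that is not orthonormal. Its consequences for polarization constants in a fixed dimension and for stability are Theorems~\ref{dimension} and~\ref{stab}. We do not determine these polarization constants exactly; Conjecture~\ref{conj} would do so for up to $3d/2$ functionals on $\R^d$. A comparison with earlier estimates closes the paper.

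\section*{0. Old identities on critical points}

In this section and the next, $x_1,\dots,x_n$ are linearly independent unit vectors in $\R^n$, with Gram matrix $A=(a_{i,j})=((x_i,x_j))$. The hyperplanes $x_i^\perp$ cut $\R^n$ into $2^n$ open chambers. Let $t_1,\dots,t_n>0$. On each chamber, the function
$$\xi\mapsto\frac12|\xi|^2-\sum_{i=1}^n t_i\log|(x_i,\xi)|$$
has a positive definite Hessian, and tends to $+\infty$ at the boundary and at infinity. So it has exactly one critical point there, which depends smoothly on the $t_i$ by the implicit function theorem. The critical points are the solutions of
\begin{equation}\label{crit}
\xi=\sum_{i=1}^n\sqrt{t_i}\,u_ix_i,\qquad\text{where}\quad u_i=\frac{\sqrt{t_i}}{(x_i,\xi)}.
\end{equation}
Taking the inner product with $\xi$ gives $|\xi|^2=\sum t_i$. To each critical point we attach a positive definite matrix and a weight:
$$B=(u_ia_{i,j}u_j),\qquad\qquad\mu=\frac1{\det(I+B)}.$$
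For a function $\phi$ of the critical point, we write $E\phi=\sum_\xi\mu(\xi)\phi(\xi)$. It is known that
\begin{equation}\label{old}
E1=1,\qquad\qquad Eu_i^2=1\quad(i=1,\dots,n).
\end{equation}
These weights were brought into the subject by Mart\'inez and Ortega-Moreno [MO1], who applied the Euler--Jacobi vanishing theorem to them. For \eqref{old} with arbitrary $t_i$, see Ouimet and Greaves [OG] and also [MO2], where the first identity is traced back to Aomoto and Forrester [AF]. Ambrus [Am1, Am2] gave a further treatment in terms of inverse eigenvectors.

Jensen's inequality and \eqref{old} yield
\begin{equation}\label{jensen}
E\log\prod_{i=1}^nu_i^{-2}\ge0.
\end{equation}
When all $t_i$ are 1, this produces a point with $|\xi|^2=n$ and $\prod(x_i,\xi)^2\ge1$, which is the real linear polarization inequality. Our task is to bound the left hand side of \eqref{jensen} away from zero.

\section{New inequalities on critical points}\label{new}

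For a positive semi-definite matrix $A$ with unit diagonal and eigenvalues $\la_1,\dots,\la_n$, put
\begin{equation}\label{delta}
\delta(A):=\tr\left((I-A)(I+A)^{-1}\right)=\frac12\sum_{i=1}^n\frac{(\la_i-1)^2}{\la_i+1}.
\end{equation}
The two expressions agree because $\sum(\la_i-1)=0$. Thus $\delta(A)>0$ unless $A=I$. It will be convenient to use the bounded variables
$$z_i:=\frac{1-u_i^2}{1+u_i^2}\in(-1,1).$$

\subsection{Symmetric matrices}

For $S\subseteq N:=\{1,\dots,n\}$, let $A_{S,S}$ be the corresponding principal submatrix, and let $\pi_S$ be the orthogonal projection onto $\{x_k:k\in S\}^\perp$. For $k\notin S$, put $\nu_{S,k}=\pi_Sx_k/|\pi_Sx_k|$. We abbreviate $S\cup\{k\}$ and $S\setminus\{k\}$ to $S+k$ and $S-k$.

For $j\in N$, define a real symmetric matrix $M_j$, with rows and columns indexed by the subsets of $N$, by
$$(M_j)_{S,S+k}=(M_j)_{S+k,S}=\sqrt{t_k}\,(x_j,\nu_{S,k})\qquad(k\notin S),$$
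all other entries being zero. For a critical point $\xi$, let $\psi=\psi(\xi)$ be the vector with coordinates
$$\psi_S=\sqrt{\det A_{S,S}}\,\prod_{k\in S}u_k,\qquad\qquad\psi_\emptyset=1.$$

\begin{lemma}\label{basis}
The vectors $\sqrt{\mu(\xi)}\,\psi(\xi)$ form an orthonormal basis, and
$$M_j\psi(\xi)=(x_j,\xi)\,\psi(\xi)\qquad(j\in N).$$
\end{lemma}

\begin{proof}
For $k\notin S$ we have $\det A_{S+k,S+k}=|\pi_Sx_k|^2\det A_{S,S}$, so
\begin{equation}\label{step}
\psi_{S+k}=|\pi_Sx_k|\,u_k\psi_S.
\end{equation}
Fix $S$. In the span of the $x_k$, $k\in S$, the basis dual to these vectors consists of the vectors $\nu_{S-k,k}/|\pi_{S-k}x_k|$. Hence
$$x_j=\pi_Sx_j+\sum_{k\in S}\frac{(x_j,\nu_{S-k,k})}{|\pi_{S-k}x_k|}\,x_k.$$
Take the inner product with $\xi$ and multiply by $\psi_S$. By \eqref{crit} and \eqref{step},
$$(\pi_Sx_j,\xi)\,\psi_S=\sum_{k\notin S}\sqrt{t_k}\,(x_j,\pi_Sx_k)\,u_k\psi_S=\sum_{k\notin S}\sqrt{t_k}\,(x_j,\nu_{S,k})\,\psi_{S+k},$$
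while $(x_k,\xi)\psi_S=\sqrt{t_k}\,|\pi_{S-k}x_k|\,\psi_{S-k}$ for $k\in S$. This proves that $(x_j,\xi)\psi_S=(M_j\psi)_S$.

Two different critical points give different values of $(x_j,\xi)$ for some $j$. Since $M_j$ is symmetric, their vectors $\psi$ are orthogonal. There are $2^n$ critical points, and $|\psi|^2=\sum_S\det B_{S,S}=\det(I+B)=1/\mu$.
\end{proof}

The matrix with columns $\sqrt\mu\,\psi$ is therefore orthogonal. Its rows indexed by $\emptyset$ and $\{i\}$ have length 1, which reproves \eqref{old}. Also, for any function $\phi$ on $\R$,
\begin{equation}\label{spectral}
E\phi((x_j,\xi))=\phi(M_j)_{\emptyset,\emptyset}.
\end{equation}

\bigskip\noindent{\bf Remark.} The orthogonality in Lemma~\ref{basis} is not new. It is equivalent to the determinant identity of [OG], which also appears in [MO2, Am2]. It is a counterpart of Varchenko's theorem [V] that the Bethe vectors of a hyperplane arrangement are orthogonal and have the Hessian as their norm. The matrices $M_j$ play the part of the Hamiltonians in that theory. What we need from them is the simple way in which $M_j$ depends on $t_j$.

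\begin{theorem}\label{mono}
When the $t_k$ with $k\ne j$ are fixed, $t_j\,Ez_j$ is a non-decreasing function of $t_j$.
\end{theorem}

\begin{proof}
List first the subsets $S$ not containing $j$, and then the subsets $S+j$ in the same order. We have $(x_j,\nu_{S,k})=0$ whenever $j\in S$. Thus
$$M_j=\begin{pmatrix}K&\sqrt{t_j}\,G\\ \sqrt{t_j}\,G&0\end{pmatrix},$$
where $K$ is symmetric, $G$ is diagonal with entries $|\pi_Sx_j|$, and neither depends on $t_j$. With $D=I+G^2$, we get
$$I+\frac{M_j^2}{t_j}=\begin{pmatrix}D+K^2/t_j&KG/\sqrt{t_j}\\ GK/\sqrt{t_j}&D\end{pmatrix}.$$
Note that $I-GD^{-1}G=D^{-1}$. By the Schur complement formula, the upper left block of the inverse is
$$\left(D+KD^{-1}K/t_j\right)^{-1}=D^{-1/2}(I+Q/t_j)^{-1}D^{-1/2},$$
where $Q=D^{-1/2}KD^{-1}KD^{-1/2}$ is positive semi-definite and independent of $t_j$. The matrix $D$ is diagonal, and $D_{\emptyset,\emptyset}=2$ because $|x_j|=1$. So \eqref{spectral} gives
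$$1-Ez_j=E\,\frac2{1+(x_j,\xi)^2/t_j}=\left((I+Q/t_j)^{-1}\right)_{\emptyset,\emptyset}=\sum_r\omega_r\frac{t_j}{t_j+q_r}.$$
Here the $q_r\ge0$ are the eigenvalues of $Q$, and the $\omega_r$ are the squared $\emptyset$-coordinates of corresponding orthonormal eigenvectors, so that $\sum\omega_r=1$. It follows that
$$t_j\,Ez_j=\sum_r\omega_r\frac{t_jq_r}{t_j+q_r},$$
and every term is non-decreasing in $t_j$.
\end{proof}

\subsection{Traces}

From now on, everything is evaluated at $t_1=\dots=t_n=1$. We write $\partial_j$ for the derivative with respect to $t_j$ at this point, each critical point being followed within its chamber. Consider the symmetric matrix
$$C=(c_{i,j}):=(I-B)(I+B)^{-1}=2(I+B)^{-1}-I$$
and the vectors $c=(c_1,\dots,c_n)$, $c_j:=c_{j,j}$, and $z=(z_1,\dots,z_n)$. Since $B$ is positive definite, $C$ has operator norm at most 1. Moreover, $((I+B)^{-1})_{j,j}\ge1/(I+B)_{j,j}=1/(1+u_j^2)$. Hence
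\begin{equation}\label{range}
z_j\le c_j\le1.
\end{equation}

\begin{theorem}\label{key}
We have
$$E\sum_{j=1}^n(1-z_j^2)c_j\le E\left(2\sum_{j=1}^nz_j+|z|\cdot|c|\right).$$
\end{theorem}

\begin{proof}
Take the inner product of \eqref{crit} with $u_ix_i$. This shows that, for all values of the parameters,
\begin{equation}\label{fixed}
B\sqrt t=\sqrt t,\qquad\text{where}\quad\sqrt t=(\sqrt{t_1},\dots,\sqrt{t_n}).
\end{equation}
In particular, at our point, $B\one=\one$ and $C\one=0$, where $\one=(1,\dots,1)$.

Fix $j$. Let $\ell$ be the vector with coordinates $\ell_i=\partial_j\log|u_i|$, and let $L$ be the diagonal matrix with the same entries. Then $\partial_jB=LB+BL$. Differentiating \eqref{fixed}, we get $(I+B)\ell=\frac12(I-B)e_j$, where $e_j$ is the $j$-th coordinate vector. Thus $\ell_i=c_{i,j}/2$. Since $z_j=-\tanh\log|u_j|$, this gives
$$\partial_jz_j=-\tfrac12(1-z_j^2)c_j.$$
Using $B(I+B)^{-1}=(I-C)/2$ and $C\one=0$, we also obtain
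$$\partial_j\log\mu=-\tr\left((I+B)^{-1}(LB+BL)\right)=-\sum_i\ell_i(1-c_i)=\tfrac12(Cc)_j.$$
By Theorem~\ref{mono},
\begin{align*}
0\le Ez_j+\partial_jEz_j&=E\left(z_j+\partial_jz_j+z_j\,\partial_j\log\mu\right)\\
&=E\left(z_j-\tfrac12(1-z_j^2)c_j+\tfrac12z_j(Cc)_j\right).
\end{align*}
Sum over $j$ and use $(z,Cc)\le|z|\cdot|c|$.
\end{proof}

To pass from $z_j$ to the logarithm in \eqref{jensen}, we need an elementary estimate.

\begin{lemma}\label{elem}
For $-1<p<1$ and $p\le q\le1$, the quantity
$$\Phi(p,q):=\log\frac{1+p}{1-p}-\frac{11p}{9(1+p)}-\frac q3+\frac49\left((1-p^2)q-2p-\frac43p^2-\frac3{16}q^2\right)$$
is non-negative.
\end{lemma}

\begin{proof}
Put
$$g(p)=\frac{11}{9(1+p)}+\frac23p+\frac25p^3+\frac27p^5+\cdots.$$
Expanding the logarithm, we find that
$$\Phi(p,q)=p^2\left(g(p)-\frac49q-\frac{16}{27}\right)+\frac{q-p}9-\frac{q^2}{12}.$$
This is concave in $q$, and at the endpoints
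\begin{align*}
\Phi(p,p)&=p^2\left(g(p)-\frac49p-\frac{73}{108}\right),\\
\Phi(p,1)&=p^2\left(g(p)-\frac{31}{27}\right)+\frac{(1-2p)^2}{36}.
\end{align*}
As $\frac49+\frac{73}{108}<\frac{31}{27}$, it suffices to show that $g(p)\ge\frac{31}{27}$.

If $p\le0$, the power series in $g$ is at least $\frac{2p}{3(1-p^2)}\ge\frac{2p}{3(1+p)}$. Hence $g(p)\ge\frac{11+6p}{9(1+p)}\ge\frac{11}9>\frac{31}{27}$.

If $p\ge0$, we bound two convex functions by their tangents, at $1/4$ and at $5/16$ respectively:
$$\frac1{1+p}\ge\frac{24-16p}{25},\qquad\qquad\frac25p^3\ge\frac{15}{128}p-\frac{25}{1024}.$$
This gives
$$g(p)\ge\left(\frac{88}{75}-\frac{25}{1024}\right)+\left(\frac23+\frac{15}{128}-\frac{176}{225}\right)p.$$
The first bracket is $1.1489\ldots$ and the second is $0.0016\ldots$, whereas $\frac{31}{27}=1.1481\ldots$.
\end{proof}

\begin{theorem}\label{mean}
For $t_1=\dots=t_n=1$, we have
$$E\log\prod_{j=1}^n(x_j,\xi)^2\ge\frac13\,E\tr C\ge\frac13\,\delta(A).$$
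\end{theorem}

\begin{proof}
By \eqref{range} and Lemma~\ref{elem}, $E\sum_j\Phi(z_j,c_j)\ge0$. We examine the four terms of $\Phi$ in turn. We have $(1+z_j)/(1-z_j)=(x_j,\xi)^2$, so the first term contributes the left hand side of the theorem. We have $z_j/(1+z_j)=(1-u_j^2)/2$, so the second contributes zero by \eqref{old}. The third contributes $-\frac13E\tr C$. The contribution of the fourth is non-positive by Theorem~\ref{key}, because $|z|\cdot|c|\le\frac43|z|^2+\frac3{16}|c|^2$. This proves the first inequality.

Let $U$ be the diagonal matrix with entries $u_j$. Then $B=UAU$ has the same eigenvalues as $H=A^{1/2}U^2A^{1/2}$, and $EH=A$ by \eqref{old}. Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $A$, with eigenvalues $\la_i$. By the Cauchy--Schwarz and Jensen inequalities,
$$E\left(v_i,(I+H)^{-1}v_i\right)\ge E\,\frac1{1+(v_i,Hv_i)}\ge\frac1{1+\la_i}.$$
Therefore $E\tr C=2E\tr(I+H)^{-1}-n\ge2\tr(I+A)^{-1}-n=\delta(A)$.
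\end{proof}

\section{Norms of products of real linear functionals}\label{prod}

We now drop the assumption of linear independence. Let $x_1,\dots,x_n$ be unit vectors in a real Hilbert space, with Gram matrix $A$, and let $f_i(\xi)=(x_i,\xi)$. Denote by $\|f_1\cdots f_n\|$ the maximum of $|f_1\cdots f_n|$ over the unit sphere. It is attained in the span of the $x_i$, so it depends on $A$ only. We put
$$R(A):=n^n\,\|f_1\cdots f_n\|^2,$$
so that $R(I)=1$.

\begin{theorem}\label{polar}
We have $\log R(A)\ge\delta(A)/3$. In other words, if $\la_1,\dots,\la_n$ are the eigenvalues of $A$, then
$$\|f_1\cdots f_n\|\ge n^{-n/2}\exp\left(\frac1{12}\sum_{i=1}^n\frac{(\la_i-1)^2}{\la_i+1}\right).$$
\end{theorem}

\begin{proof}
The vectors can be placed in $\R^n$. Both sides are continuous in the $x_i$, so it is enough to treat linearly independent vectors. By Theorem~\ref{mean}, some critical point $\xi$ satisfies $\log\prod(x_i,\xi)^2\ge\delta(A)/3$. Since $|\xi|^2=n$, the unit vector $\xi/\sqrt n$ gives the claim.
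\end{proof}

To see how much is lost, take three unit vectors in a plane, at angles of $120^\circ$. On the unit circle, the product of the functionals is $\frac14\cos3\theta$ in a suitable angular coordinate, so $R=27/16$. The eigenvalues are $0$, $3/2$, $3/2$, so $\delta=3/5$. Under orthogonal sums of systems, $\delta$ is additive. Also, $R$ is multiplicative, since the maximum of $r^k(1-r)^l$ on $[0,1]$ is $k^kl^l/(k+l)^{k+l}$. For the orthogonal sum of $m$ such triples and any number of single vectors, we thus have
\begin{equation}\label{example}
R(A)=(27/16)^m,\qquad\qquad\delta(A)=3m/5.
\end{equation}
So the constant $1/3$ in Theorem~\ref{polar} cannot be raised above $\frac53\log\frac{27}{16}=0.872\ldots$. We do not know its best value.

\begin{theorem}\label{dimension}
If $x_1,\dots,x_n$ are unit vectors in $\R^d$ and $d\le n$, then
$$\log R(A)\ge\frac{n(n-d)}{3(n+d)}\ge\frac{n-d}6\qquad\text{and}\qquad\log R(A)\ge\frac n8\log\frac nd.$$
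For all $d\le n$, there are unit vectors in $\R^d$ with $\log R(A)\le n\log(n/d)$.
\end{theorem}

\begin{proof}
At least $n-d$ eigenvalues of $A$ vanish, and the remaining $d$ add up to $n$. By convexity,
$$\delta(A)=\sum_{i=1}^n\frac2{1+\la_i}-n\ge2(n-d)+\frac{2d}{1+n/d}-n=\frac{n(n-d)}{n+d}.$$
Together with Theorem~\ref{polar}, this proves the first assertion.

With $s=\log(n/d)$, the bound just obtained reads $\log R(A)\ge\frac n3\tanh\frac s2$. This is at least $ns/8$ for $0\le s\le3/2$, by concavity and $\tanh\frac34>\frac9{16}$. For $s\ge3/2$ we use the familiar averaging argument [LMS, GV]. Let $\xi$ be a standard Gaussian vector in $\R^d$. The mean of $\log(x_i,\xi)^2$ is $-\gamma-\log2$, where $\gamma$ is Euler's constant, and the mean of $\log|\xi|^2$ is at most $\log d$. Hence
\begin{equation}\label{gauss}
\log R(A)\ge n(s-\gamma-\log2).
\end{equation}
This is at least $ns/8$, because $\gamma+\log2<21/16\le7s/8$.

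Finally, by Horn's theorem [H], there is a real symmetric matrix with unit diagonal whose eigenvalues are $n/d$, repeated $d$ times, and zeros. It is the Gram matrix of unit vectors in $\R^d$ with $\sum(x_i,\xi)^2=n/d$ on the unit sphere. For these, $\|f_1\cdots f_n\|^2\le d^{-n}$ by the inequality of arithmetic and geometric means.
\end{proof}

The linear polarization constant $c_n(\R^d)$ is the reciprocal of the least value of $\|f_1\cdots f_n\|$ over functionals of norm 1 on $\R^d$. Theorem~\ref{dimension} determines $\log(n^{n/2}/c_n(\R^d))$ up to a factor 8 for all $n>d$:
$$d^{n/2}\le c_n(\R^d)\le n^{n/2}\,(d/n)^{n/16}.$$

We turn to stability. Place the $x_i$ in $\R^n$, and let $\Delta$ be the minimum of $\left(\sum|x_i-e_i|^2\right)^{1/2}$ over all orthonormal bases $e_1,\dots,e_n$.

\begin{theorem}\label{stab}
We have $\log R(A)\ge\max\left(\Delta^2/6,\;\Delta/366\right)$.
\end{theorem}

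\begin{proof}
Up to an isometry, the $x_i$ are the columns of $A^{1/2}$. Hence
$$\Delta^2\le\sum_i\left(\sqrt{\la_i}-1\right)^2\le\sum_i\frac{(\la_i-1)^2}{\la_i+1}=2\delta(A),$$
and Theorem~\ref{polar} gives the first bound.

Put $W=A-I$ and $\eta=\sqrt{\tr W^2}$. Then $\Delta\le\eta$, and $|\la_i-1|\le\eta$ for all $i$. If $\eta\ge1/30$, Theorem~\ref{polar} gives
$$\log R(A)\ge\frac{\eta^2}{6(2+\eta)}\ge\frac\eta{366}.$$
Suppose that $0<\eta<1/30$, so that $A$ is invertible. As in [Mat], we test the vectors $\xi$ with $(x_i,\xi)=\epsilon_i$, where $\epsilon\in\{-1,1\}^n$. We have $|\xi|^2=(\epsilon,A^{-1}\epsilon)$ and $A^{-1}=I-W+WA^{-1}W$. Therefore
$$\log R(A)\ge n\log\frac n{|\xi|^2}\ge n-|\xi|^2=X-Y,$$
where $X=(\epsilon,W\epsilon)$ and $Y=(W\epsilon,A^{-1}W\epsilon)\ge0$. Since also $\log R(A)\ge0$, we get $\log R(A)\ge\max(X,0)-Y$.

Now average over $\epsilon$, and denote the average by a bar. We have $\overline Y\le\eta^2/(1-\eta)\le\eta/29$. As $W$ has zero diagonal, $\overline X=0$ and $\overline{X^2}=2\eta^2$. Bonami's inequality [Bo] states that $\overline{X^4}\le81\bigl(\overline{X^2}\bigr)^2$ for any polynomial $X$ of degree 2 in independent random signs. By H\"older's inequality,
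$$\overline{\max(X,0)}=\frac12\,\overline{|X|}\ge\frac{\bigl(\overline{X^2}\bigr)^{3/2}}{2\bigl(\overline{X^4}\bigr)^{1/2}}\ge\frac{\sqrt2\,\eta}{18}>\frac\eta{13}.$$
Thus $\log R(A)\ge\eta/13-\eta/29>\eta/366$.
\end{proof}

Both powers of $\Delta$ are the right ones. Two unit vectors with inner product $a>0$ have $\log R=2\log(1+a)$ and $\Delta\ge a/\sqrt2$. In example \eqref{example}, $\log R=m\log(27/16)$, and $\Delta^2\ge m$ because the span of the vectors has codimension $m$ in $\R^n$.

For $d\le n\le3d/2$, example \eqref{example} can be realized in $\R^d$ with $m=n-d$. In this range, the least value of $\log R(A)$ therefore lies between $(n-d)/6$ and $0.524\,(n-d)$. We expect the example to be extremal, but have no proof.

\begin{conj}\label{conj}
Any $n$ unit vectors in $\R^d$, $d\le n$, satisfy $R(A)\ge(27/16)^{n-d}$.
\end{conj}

The question whether $R(A)\ge1$ goes back to Ben\'itez, Sarantopoulos and Tonge [BST] (1998). Its complex version was settled in the same year by Arias-de-Reyna [A]. Over the reals, R\'ev\'esz and Sarantopoulos [RS] (2004) reached $R(A)\ge4\cdot2^{-n}$. Frenkel [F] (2007) used a hafnian inequality to obtain
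$$R(A)\ge\frac{n^n}{n(n+2)\cdots(3n-2)},$$
and this was improved for large $n$ in [MSS] (2010). The eigenvalue bounds of Marcus and Matolcsi, for which see [Mat], bound $R(A)$ from below by quantities that never exceed 1.

The inequality $R(A)\ge1$, with equality only for $A=I$, was proved by Mart\'inez and Ortega-Moreno [MO1] in May 2026. Galicer, Ortega-Moreno and Pinasco [GOP] added weights. Ouimet and Greaves [OG] proved the Gaussian product inequality, which contains the conjecture of [F] and gives $R(A)\ge1$ again. Further proofs and extensions are in [MO2, Am1, Am2]. To our knowledge, no dimension-free remainder term has been given before. The proof in [MO1] passes through the stronger statement that $\sum(x_i,\xi)^{-2}\le n^2$ for some unit vector $\xi$. That statement admits no remainder like ours, since it is sharp for every finite reflection system [MO1, MO2], including \eqref{example}.

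For $d<n$, the constant $c_n(\R^d)$ is known exactly in the plane [AR], and its exponential rate is known for fixed $d$ and $n\to\infty$ [GV]. The averaging bound \eqref{gauss} beats $R(A)\ge1$ only when $n>2e^\gamma d\approx3.56\,d$. Theorem~\ref{dimension} gains a fixed factor for every unit of $n-d$, starting from $n=d+1$.

\section*{References}

\noindent
[Am1] G.\ Ambrus, Isotropic decompositions via inverse eigenvectors, arXiv:2607.26048 (2026).

\bigskip\noindent
[Am2] G.\ Ambrus, An elementary solution of the polarization problem, arXiv:2609.31124 (2026).

\bigskip\noindent
[AR] V.\ Anagnostopoulos, Sz.\ Gy.\ R\'ev\'esz, Polarization constants for products of linear functionals over $\R^2$ and $\mathbb C^2$ and Chebyshev constants of the unit sphere, Publ.\ Math.\ Debrecen 68 (2006), 63--75.

\bigskip\noindent
[AF] K.\ Aomoto, P.\ J.\ Forrester, On a Jacobian identity associated with real hyperplane arrangements, Compositio Math.\ 121 (2000), 263--295.

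\bigskip\noindent
[A] J.\ Arias-de-Reyna, Gaussian variables, polynomials and permanents, Linear Algebra Appl.\ 285 (1998), 107--114.

\bigskip\noindent
[BST] C.\ Ben\'itez, Y.\ Sarantopoulos, A.\ Tonge, Lower bounds for norms of products of polynomials, Math.\ Proc.\ Camb.\ Phil.\ Soc.\ 124 (1998), 395--408.

\bigskip\noindent
[Bo] A.\ Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, Ann.\ Inst.\ Fourier 20 (1970), 335--402.

\bigskip\noindent
[F] P.\ E.\ Frenkel, Pfaffians, hafnians and products of real linear functionals, Math.\ Res.\ Lett.\ 15 (2008), 351--358.

\bigskip\noindent
[GOP] D.\ Galicer, O.\ Ortega-Moreno, D.\ Pinasco, Strong polarization and entropy, arXiv:2606.02567 (2026).

\bigskip\noindent
[GV] J.\ C.\ Garc\'ia-V\'azquez, R.\ Villa, Lower bounds for multilinear forms defined on Hilbert spaces, Mathematika 46 (1999), 315--322.

\bigskip\noindent
[H] A.\ Horn, Doubly stochastic matrices and the diagonal of a rotation matrix, Amer.\ J.\ Math.\ 76 (1954), 620--630.

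\bigskip\noindent
[LMS] A.\ E.\ Litvak, V.\ D.\ Milman, G.\ Schechtman, Averages of norms and quasi-norms, Math.\ Ann.\ 312 (1998), 95--124.

\bigskip\noindent
[MO1] \'A.\ D.\ Mart\'inez, O.\ Ortega-Moreno, Polarization problems and Coxeter systems, arXiv:2605.28744 (2026).

\bigskip\noindent
[MO2] \'A.\ D.\ Mart\'inez, O.\ Ortega-Moreno, Aomoto interpolation and Coxeter systems, arXiv:2607.24566 (2026).

\bigskip\noindent
[Mat] M.\ Matolcsi, The linear polarization constant of $\R^n$, Acta Math.\ Hungar.\ 108 (2005), 129--136.

\bigskip\noindent
[MSS] G.\ A.\ Mu\~noz-Fern\'andez, Y.\ Sarantopoulos, J.\ B.\ Seoane-Sep\'ulveda, The real plank problem and some applications, Proc.\ Amer.\ Math.\ Soc.\ 138 (2010), 2521--2535.

\bigskip\noindent
[OG] F.\ Ouimet, D.\ Greaves, A proof of the strong Gaussian product inequality conjecture, arXiv:2609.20234 (2026).

\bigskip\noindent
[RS] Sz.\ Gy.\ R\'ev\'esz, Y.\ Sarantopoulos, Plank problems, polarization and Chebyshev constants, J.\ Korean Math.\ Soc.\ 41 (2004), 157--174.

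\bigskip\noindent
[V] A.\ Varchenko, Bethe ansatz for arrangements of hyperplanes and the Gaudin model, arXiv:math/0408001 (2004).

\end{document}
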